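\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thm1}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\gen}[1]{\left\langle#1\right\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title[Relations in the second Painlev\'e family by descent]{On algebraic relations in the second Painlev\'e family: a proof by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the theorem of Eagles and Nagloo that every algebraic dependence among generic solutions of the equations $P_{II}(\alpha):y''=2y^3+ty+\alpha$, $\alpha\in\C$, comes from a classical B\"acklund transformation between two of them. If one solution is a rational function of another and its derivative, we show that classical transformations lower the weight of the denominator until it is trivial. The argument works over any differential field containing $\C(t)$. It uses no model theory, no special solutions and no analysis.
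\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Painlev\'e expected the equations named after him to define functions that could not be built from those known before. For the second equation
\[
P_{II}(\alpha):\quad y''=2y^3+ty+\alpha,\qquad \alpha\in\C,
\]
this was confirmed by Noumi--Okamoto \cite{NO} and Umemura--Watanabe \cite{UW}. One can go on to ask whether the new functions can be built from one another. For the first Painlev\'e equation they cannot: Nishioka \cite{Nishioka} proved that distinct solutions and their first derivatives are algebraically independent over $\C(t)$. For the second equation some relations do exist. If $y$ is a generic solution of $P_{II}(\alpha)$, then
\[
S(y)=-y\qquad\text{and}\qquad T_\pm(y)=-y\mp\frac{\alpha\pm1/2}{y'\pm(y^2+t/2)}
\]
solve $P_{II}(-\alpha)$ and $P_{II}(\alpha\pm1)$. The compositions of these maps are the \emph{classical B\"acklund transformations}.

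Showing that there are no other relations took several steps. For transcendental $\alpha$, Nagloo--Pillay \cite{NP1,NP2} proved that distinct solutions of $P_{II}(\alpha)$ are independent, and Freitag--Nagloo \cite{FN} compared equations with different transcendental parameters. For $\alpha\notin\frac12+\Z$, Nagloo \cite{Nagloo} showed that algebraic correspondences between generic solutions are birational. He then used the trichotomy theorem of Hrushovski--Sokolovi\'c \cite{HS} to deduce geometric triviality, meaning that every dependence already occurs between two solutions. Eagles and Nagloo recently settled the problem for all parameters.

\begin{thm1}[Eagles--Nagloo {\cite[Theorem 6.1]{EN}}]
Let $L$ be a differential field extension of $\C(t)$. For $1\le i\le n$, let $y_i$ be a solution of $P_{II}(\alpha_i)$ with $\trdeg_LL(y_i,y_i')=2$. If
\[
\trdeg_LL(y_1,y_1',\ldots,y_n,y_n')<2n,
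\]
then there are $i<j$ and a classical B\"acklund transformation $T$ such that $y_i=T(y_j)$, and one of $\alpha_i\pm\alpha_j$ is an integer.
\end{thm1}

Their proof, the only one we know of, first uses geometric triviality to reduce to two solutions over $\C(t)^{alg}$. It then treats six cases, according to whether each parameter is an integer, a half-integer or neither. Its tools are a normal form for birational maps, the formal solutions at $t=\infty$, the classification of algebraic and Riccati solutions, and the meromorphic continuation of solutions to the whole plane.

In this paper we prove the theorem without any of these. Suppose that a solution $z$ is a rational function of $y$ and $y'$, with denominator $g$. Give $y$ weight $1$ and $y'$ weight $2$. A Jacobian computation shows that $z$ and $z'$ define the same weight on $K(y,y')$, where $K$ is the base field. If $g\notin K$, then $1/g$ has negative weight, so it is not a polynomial in $z,z'$. Hence $g$ vanishes along some curve in the $(z,z')$-plane. After at most two classical transformations, that curve also lies in the $(y,y')$-plane, and there its equation can be cancelled from $g$. Repeating this, we arrive at $z=\pm y$.

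The condition on the parameters comes out of this descent and needs no separate proof. Moreover $K$ is arbitrary, so $n-2$ of the solutions can be absorbed into it. This replaces the trichotomy theorem.

Several ingredients are not new. The use of weights and ramification in this problem is due to Nishioka \cite{Nishioka}. Proposition \ref{rational} is a slight extension of what Nagloo shows in the proof of \cite[Proposition 3.3]{Nagloo}; we keep his strategy and replace the computation with series by Lemma \ref{poles}. That lemma expresses the known fact that B\"acklund transformations supply charts for Okamoto's space of initial conditions \cite{Okamoto,NTY}. The idea of treating the half-integers by Gambier's transformation \cite{Gambier} comes from \cite[Section 3]{EN}, and our last comparison of coefficients is that of \cite[Lemma 5.2]{EN}. What we add is Lemma \ref{weight} and the descent in Theorem \ref{pair}, which is in the spirit of Noether's method for factoring plane Cremona maps. The only result on Painlev\'e equations that we quote is the irreducibility theorem of \cite{NO,UW}, and the appendix proves that too.

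Section 2 fixes notation and Section 3 removes the half-integer parameters. Section 4 studies poles and shows that algebraic relations are birational. The descent is in Section 5, and the theorem is deduced in Section 6.

\subsection*{AI disclosure} This paper, including its proofs, was produced by Claude, an AI model made by Anthropic. It has not been refereed or formally verified.

\section{Preliminaries}

All differential fields below contain $\C(t)$ with its usual derivation. We write $L\gen{y}$ for the differential field generated by $y$ over $L$, and $K$ always denotes an algebraically closed differential field. It is convenient to allow a factor $\kappa\in\C^\times$ in the equation:
\[
P(\kappa,\alpha):\quad y''=2y^3+\kappa ty+\alpha .
\]
Thus $P(1,\alpha)=P_{II}(\alpha)$. The only other value we need is $\kappa=-\frac12$.

\begin{defn}
A solution $y$ is \emph{generic} over $L$ if $y$ and $y'$ are algebraically independent over $L$. The equation $P(\kappa,\alpha)$ is \emph{nonresonant} if $\alpha/\kappa\notin\frac12+\Z$. A generic solution of a nonresonant equation is called \emph{admissible}.
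\end{defn}

If $y$ is generic over $K$, then $A_y:=K[y,y']$ is a polynomial ring in two variables. It is stable under the derivation and its fraction field is $K\gen y$. For an irreducible $p\in A_y$, we write $v_p$ for the $p$-adic valuation of $K\gen y$.

\subsection{The classical transformations}
For a generic solution $y$ of $P(\kappa,\alpha)$ put
\[
u=u_y=y'+y^2+\frac{\kappa t}{2},\qquad a=\alpha+\frac\kappa2,\qquad \tilde y=y+\frac au .
\]
The equation is equivalent to the first line of the following display, and the second line follows by substitution:
\begin{equation}\label{system}
\begin{aligned}
y'&=u-y^2-\kappa t/2, &\qquad u'&=2yu+a,\\
\tilde y'&=u-\tilde y^2-\kappa t/2, & u'&=2\tilde yu-a.
\end{aligned}
\end{equation}
So $\tilde y$ solves $P(\kappa,-\alpha-\kappa)$ and has the same $u$. In particular
\begin{equation}\label{charts}
A_{\tilde y}=K[\tilde y,u],\qquad A_y=K[y,u]\subseteq A_{\tilde y}[1/u].
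\end{equation}

The maps $S(y)=-y$ and $R(y)=\tilde y$ are involutions. For $\kappa=1$ we have $T_+=SR$ and $T_-=RS$, so $S$ and $R$ generate the classical B\"acklund transformations. For any $\kappa$, a \emph{transform} of $y$ is its image under a word in $S$ and $R$. The transforms are the elements
\begin{equation}\label{orbit}
\pm(SR)^m(y),\quad m\in\Z,\qquad\text{which solve }P\bigl(\kappa,\pm(\alpha+m\kappa)\bigr).
\end{equation}
They all generate the same differential field. If $y$ is admissible, then $a\neq0$ and every transform of $y$ is admissible.

\subsection{Irreducibility}
The following property is known as Umemura's Condition (J).

\begin{fact}[\cite{NO,UW}]\label{J}
Let $y$ be admissible over $K$. If a nonzero $p\in A_y$ divides $p'$, then $p\in K$.
\end{fact}

The references treat $\kappa=1$. This is enough: if $c^3\kappa=1$, then $cy$ solves $P_{II}(\alpha/\kappa)$ for the derivation $f\mapsto cf'$ and the variable $t/c$. A direct proof is given in the appendix.

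\begin{cor}\label{Jcor}
\begin{enumerate}
\item If $y$ is admissible over $K$ and $f\in K\gen y$ satisfies $f'=0$, then $f\in K$.
\item A solution of a nonresonant equation is generic over $K$ or lies in $K$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If $f=p/q$ in lowest terms, then $p'q=pq'$, so $p\mid p'$ and $q\mid q'$.

(2) For a solution of transcendence degree one, the polynomial relations between it and its derivative would form a principal prime ideal $(p)$ stable under the derivation. This contradicts Fact \ref{J}.
\end{proof}

\subsection{Weights}
Let $y$ be generic over $K$. Grade $A_y$ by giving $y$ weight $1$, $y'$ weight $2$ and $K$ weight $0$. For $f\neq0$, the \emph{top form} of $f$ is its homogeneous part of highest weight, and $w_y(f)$ is that weight. Both notions extend multiplicatively to $K\gen y$, and we set $w_y(0)=-\infty$. The weight is positive on $A_y\setminus K$. Since $w_y(y'')=3$, we have
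\begin{equation}\label{wder}
w_y(f')\le w_y(f)+1\qquad\text{for all }f\in K\gen y.
\end{equation}

\begin{remark}\label{sameweight}
Let $z$ be a generic solution with $K\gen z=K\gen y$. Suppose that $w_y(z)=1$, that $w_y(z')=2$, and that the top forms of $z$ and $z'$ are algebraically independent over $K$. Then $w_z=w_y$, because the terms of highest weight of a polynomial in $z,z'$ cannot cancel when these top forms are substituted.
\end{remark}

\section{The half-integers and Gambier's square root}

Taking a square root turns a resonant equation into a nonresonant one, at the price of changing $\kappa$.

\begin{lemma}\label{gambier}
Let $\alpha\in\frac12+\Z$ and let $y$ be a generic solution of $P_{II}(\alpha)$ over $L$. Then there is a generic solution $x$ of $P(-\frac12,0)$, algebraic over $L\gen y$, such that $x'/x$ is a transform of $y$.
\end{lemma}

\begin{proof}
By \eqref{orbit} we may assume $\alpha=-\frac12$, so that $u'=2yu$. Let $x^2=u/2$. Then $x\ne0$, $x'=yx$, and
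\[
x''=(y'+y^2)x=\Bigl(u-\frac t2\Bigr)x=2x^3-\frac t2\,x .
\]
Since $y\in L\gen x$, the solution $x$ is generic.
\end{proof}

\section{Poles and ramification}

In the next two lemmas, $y$ is admissible over $K$, $p\in A_y$ is irreducible, $E$ is a finite extension of $K\gen y$, and $v:E^\times\to\mathbb Q$ is a valuation extending $v_p$. By Fact \ref{J} we have $v(p'/p)=-1$. When $v(f)\ge-1$, let $\res f$ be the image of $fp/p'$ in the residue field of $v$. This is additive in $f$, and it vanishes exactly when $v(f)>-1$. It behaves like the usual residue.

\begin{lemma}\label{residue}
For $f\in E^\times$ we have $v(f'/f)\ge-1$ and $\res(f'/f)=v(f)$. In particular, $v(f')=v(f)-1$ whenever $v(f)\neq0$.
\end{lemma}

\begin{proof}
Write the completion of $K\gen y$ at $v_p$ as $k((p))$. The derivation preserves $A_y$, so it extends to $k((p))$ by continuity and preserves $k[[p]]$. By Puiseux's theorem, the valued field $E$ embeds over $K\gen y$ in $k_1((p^{1/e}))$ for some $e\geq1$ and some finite extension $k_1=k(\theta)$. Derivations extend uniquely to algebraic extensions, so this is an embedding of differential fields. Differentiating the minimal equation of $\theta$ over $k$ gives $\theta'\in k_1[[p]]$. Hence the derivation preserves $k_1[[p]]$.

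Now write $f=p^{v(f)}f_0$, where $f_0=\sum_{0\le j<e}c_jp^{j/e}$ is a unit and $c_j\in k_1[[p]]$. Then $v(f_0')>-1$, and $f'/f=v(f)\,p'/p+f_0'/f_0$.
\end{proof}

The first main point is that a classical transformation removes any pole.

\begin{lemma}\label{poles}
Let $z\in E$ be admissible over $K$.
\begin{enumerate}
\item If $v(z)\geq0$, then $v\ge0$ on $A_z$.
\item If $v(z)<0$, then after replacing $z$ by $-z$ if necessary, we have $v(u_z)=1$ and $v(\tilde z)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say $z$ solves $P(\kappa,\alpha)$.

(1) The equation gives $v(z'')\ge0$. By Lemma \ref{residue}, this rules out $v(z')<0$.

(2) Lemma \ref{residue} and the equation give $v(z)-2=v(z'')=3v(z)$, so
\begin{equation}\label{simple}
v(z)=-1 .
\end{equation}
Multiply the identity $(z'/z)(z''/z')=2z^2+\kappa t+\alpha/z$ by $(p/p')^2$ and pass to the residue field. We get $(-1)(-2)=2(\res z)^2$. So after a change of sign we may assume $\res z=1$.

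Let $u=u_z$. By \eqref{system} we have $a/u=u'/u-2z$, with $a\neq0$. Therefore
\[
v(a/u)\ge-1\qquad\text{and}\qquad\res(a/u)=v(u)-2 .
\]
The inequality says that $v(u)\le1$. Then the residue is not zero, which forces $v(u)=1$ and $\res(a/u)=-1$. Hence $\res\tilde z=0$, that is, $v(\tilde z)>-1$. If $v(\tilde z)$ were negative, then \eqref{simple} applied to the solution $\tilde z$ would give $v(\tilde z)=-1$. So $v(\tilde z)\ge0$.
\end{proof}

\begin{prop}\label{rational}
Let $y$ and $z$ be admissible over $K$. If $z$ is algebraic over $K\gen y$, then $K\gen y=K\gen z$.
\end{prop}

\begin{proof}
Let $E=K\gen{y,z}$ and let $v$ extend $v_p$ for some irreducible $p\in A_y$. By Lemma \ref{poles}, some transform $z_1$ of $z$ has $v\ge0$ on $A_{z_1}$. So $v\ge0$ on the differential ring $B=K[y,y',z_1,z_1']$, whose fraction field is $E$. If a nonzero $f\in B$ had $v(f)\notin\Z$, Lemma \ref{residue} would give $v(f^{(j)})=v(f)-j$ for all $j$, which is eventually negative. Hence $v(E^\times)=\Z$. In other words, $E/K\gen y$ is unramified over every $v_p$.

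It remains to use that the affine plane is simply connected; we recall the argument. In characteristic zero, a geometrically irreducible cover of the projective line that is unramified outside $\infty$ has degree $d=1$, since the Riemann--Hurwitz formula gives $-2\le-2d+(d-1)$. Let $k$ be the algebraic closure of $K(y)$ in $E$. Every finite place of $k(y')/k$ lies over some $v_p$, so it is unramified in $E$. Thus $E=k(y')$. Next, a place of $k/K$ over $y=c$, where $c\in K$, has a Gauss extension to $k(y')$. This extension has the same value group and lies over $v_{y-c}$. So $k/K(y)$ is unramified outside $\infty$, and $k=K(y)$.

Thus $z\in K\gen y$. As $z$ is generic, $y$ is also algebraic over $K\gen z$, and the other inclusion follows by symmetry.
\end{proof}

\section{Algebraic relations between two solutions}

\subsection{The weight does not depend on the solution}

\begin{lemma}\label{weight}
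Let $y$ and $z$ be admissible over $K$, with $K\gen y=K\gen z$. Then the Jacobian $J=\partial(z,z')/\partial(y,y')$ lies in $K^\times$, and $w_y=w_z$.
\end{lemma}

\begin{proof}
Say $y$ solves $P(\kappa,\alpha)$. Let $\partial_0=\partial/\partial y$ and $\partial_1=\partial/\partial y'$, and put $\{f,g\}=\partial_0f\,\partial_1g-\partial_1f\,\partial_0g$. The commutation rules
\[
(\partial_0f)'=\partial_0(f')-(6y^2+\kappa t)\,\partial_1f,\qquad(\partial_1f)'=\partial_1(f')-\partial_0f
\]
hold for $f\in K$, $f=y$ and $f=y'$, and hence for all $f$. They give $\{f,g\}'=\{f',g\}+\{f,g'\}$. Since $z''\in K[z]$, we obtain
\[
J'=\{z,z'\}'=\{z',z'\}+\{z,z''\}=0 .
\]
So $J\in K$ by Corollary \ref{Jcor}(1), and $J\ne0$ because $z$ and $z'$ are algebraically independent.

Write $w=w_y$. If $w(z)>1$, the equation for $z$ gives $w(z'')=3w(z)>w(z)+2$, contrary to \eqref{wder}. Thus $w(z)\le1$ and $w(z')\le2$. Now $w(\{f,g\})\le w(f)+w(g)-3$ for all $f,g$, and the inequality is strict if the top forms of $f$ and $g$ have zero Jacobian. As $w(J)=0$, we must have $w(z)=1$ and $w(z')=2$, with algebraically independent top forms. Remark \ref{sameweight} finishes the proof.
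\end{proof}

\subsection{The descent}

\begin{thm}\label{pair}
Let $y$ and $z$ be admissible solutions over $K$ of $P(\kappa,\alpha)$ and $P(\lambda,\beta)$. If $z$ is algebraic over $K\gen y$, then $\lambda=\kappa$ and $z$ is a transform of $y$.
\end{thm}

\begin{proof}
By Proposition \ref{rational} and Lemma \ref{weight}, $z$ and all transforms of $y$ generate the same field and define the same weight $w$. Consider the pairs $(y_0,g)$, where $y_0$ is a transform of $y$, $g\neq0$, and both $g$ and $gz$ lie in $A_{y_0}$. Choose one for which the nonnegative integer $w(g)$ is least. We may assume $y_0=y$.

Suppose that $w(g)>0$. Then $w(1/g)<0$, so $1/g\notin A_z$. Hence there is an irreducible $q\in A_z$ whose valuation $v=v_q$ satisfies
\begin{equation}\label{vanish}
v(g)>0,\qquad\text{and therefore also}\qquad v(gz)>0 .
\end{equation}
Apply Lemma \ref{poles} to $v$, with the roles of $y$ and $z$ exchanged. There are two cases.
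\begin{enumerate}
\item[(a)] If $v(y)\ge0$, put $y_1=y$.
\item[(b)] If $v(y)<0$, change the sign of $y$ if necessary, which does not affect $A_y$, so that $v(u_y)=1$ and $v(\tilde y)\ge0$. Put $y_1=\tilde y$.
\end{enumerate}
In both cases $v\ge0$ on $A_{y_1}$. The prime ideal $\mathfrak p=\{f\in A_{y_1}:v(f)>0\}$ is nonzero, since it contains $g$ in case (a) and $u_y$ in case (b).

The ideal $\mathfrak p$ is not maximal. Otherwise we would have $y_1=c_0+qf_0$ and $y_1'=c_1+qf_1$ with $c_i\in K$ and $v(f_i)\ge0$. Modulo $q$, both rows of the Jacobian matrix of $(y_1,y_1')$ with respect to $(z,z')$ would then be multiples of the gradient of $q$. Its determinant would vanish modulo $q$, contradicting Lemma \ref{weight}.

So $\mathfrak p=(p)$ for an irreducible $p\in A_{y_1}$. In case (b) we can take $p=u_y$, since $u_y$ is irreducible in $A_{\tilde y}=K[\tilde y,u_y]$. By \eqref{charts}, in both cases
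\[
A_y\subseteq A_{y_1}[1/p].
\]
Thus every nonzero $f\in A_y$ can be written as $p^jf_*$ with $j\in\Z$ and $f_*\in A_{y_1}\setminus\mathfrak p$, and then $v(f)=j\,v(p)$. By \eqref{vanish}, both $g/p$ and $gz/p$ lie in $A_{y_1}$. But $w(g/p)<w(g)$, which contradicts the choice of $g$.

Therefore $g\in K^\times$ and $z\in A_y$. As $w(z)=1$, we have $z=by+c$ with $b\in K^\times$ and $c\in K$. The equation for $z$ reads
\[
b(2y^3+\kappa ty+\alpha)+2b'y'+b''y+c''=2(by+c)^3+\lambda t(by+c)+\beta .
\]
The coefficients of $y^3$, $y^2$ and $y$ give in turn $b=\pm1$, $c=0$ and $\lambda=\kappa$.
\end{proof}

\section{Algebraic relations between several solutions}

\begin{proof}[Proof of the Theorem]
If $\alpha_i\notin\frac12+\Z$, put $x_i=y_i$. Otherwise let $x_i$ be a solution of $P(-\frac12,0)$ attached to $y_i$ by Lemma \ref{gambier}. Every $x_i$ is admissible over $L$ and algebraic over $L\gen{y_i}$, so $\trdeg_LL\gen{x_1,\ldots,x_n}<2n$.

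Choose a minimal set $I$ of indices with $\trdeg_LL\gen{x_l:l\in I}<2|I|$. It has at least two elements; fix $i<j$ in $I$. Let $K$ be the algebraic closure of $L\gen{x_l:l\in I\setminus\{i,j\}}$. By minimality, $x_i$ and $x_j$ are each generic over $K$. On the other hand, $x_i$ is not generic over $K\gen{x_j}^{alg}$, so it belongs to that field by Corollary \ref{Jcor}(2). By Theorem \ref{pair}, the equations of $x_i$ and $x_j$ have the same $\kappa$, and $x_i$ is a transform of $x_j$.

If $\kappa=1$, this says that $y_i$ is a transform of $y_j$. If $\kappa=-\frac12$, then $x_i$ and $x_j$ both have parameter $0$, so $x_i=\pm x_j$ by \eqref{orbit}. Thus $x_i'/x_i=x_j'/x_j$. The two sides are transforms of $y_i$ and of $y_j$, so again $y_i$ is a transform of $y_j$. In either case, \eqref{orbit} gives $\alpha_i=\pm(\alpha_j+m)$ for some $m\in\Z$.
\end{proof}

\begin{remark}
For $n=2$, the theorem says that a generic solution of $P_{II}(\beta)$ which is algebraic over $L\gen y$, where $y$ is a generic solution of $P_{II}(\alpha)$, is a transform of $y$. So the family has no B\"acklund transformations beyond the classical ones, even if we allow algebraic functions with coefficients in $L$. Geometric triviality for every $\alpha$ is also a consequence.
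\end{remark}

\appendix

\section{A direct proof of Condition (J)}

A reader who accepts \cite{NO,UW} can skip this appendix. Its first step is a variant of the descent above. The second is an argument with top forms, of the kind used in those papers. We use nothing beyond \eqref{system}--\eqref{wder} and Remark \ref{sameweight}.

\begin{proof}[Proof of Fact \ref{J}]
Suppose that some $p\in A_y\setminus K$ divides $p'$. Choose $y$ among its transforms, and choose $p$, so that $w_y(p)$ is least. By \eqref{wder}, $p'=(my+c)p$ with $m,c\in K$.

\emph{Step 1: $m=0$.} By \eqref{charts}, we can write $p=u^jp_1$ with $j\in\Z$ and $p_1\in A_{\tilde y}$ not divisible by $u$. Since $u'/u=y+\tilde y$,
\[
p_1'/p_1=(m-j)y-j\tilde y+c .
\]
In the coordinates $(\tilde y,u)$, the left side has no pole along $u=0$, whereas $y=\tilde y-a/u$ has one. So $m=j$ is an integer. Replacing $y$ by $-y$ at the outset if necessary, we may assume $m\ge0$. If $m>0$, then $p_1'=(c-m\tilde y)p_1$ shows that $p_1\notin K$ and $p_1\mid p_1'$. The top forms of $\tilde y$ and $\tilde y'$ are $y$ and $y'$, so $w_{\tilde y}=w_y$ by Remark \ref{sameweight}. Hence $w_{\tilde y}(p_1)=w_y(p)-2m$, contradicting minimality.

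\emph{Step 2: $p'=cp$ is impossible.} Consider the $K$-linear derivation $D_0=y'\,\partial/\partial y+2y^3\,\partial/\partial y'$. If $f\in A_y$ has top form $f_0$ and $D_0f_0\neq0$, then $f'$ has top form $D_0f_0$, of weight $w_y(f)+1$. Put $h=(y')^2-y^4$, so that $D_0h=0$, and let $M=K[h]+y^2K[h]$. We claim that for $f\in A_y$,
\begin{equation}\label{M}
D_0f\in M\quad\Longrightarrow\quad f\in K[h].
\end{equation}
Indeed, $f$ is uniquely of the form $b_0(y)+b_1(y)y'$ with $b_0,b_1\in K[h][Y]$, and
\[
D_0f=\frac{db_0}{dY}(y)\,y'+(y^4+h)\frac{db_1}{dY}(y)+2y^3b_1(y).
\]
If $b_1\neq0$ has degree $d$, the last two terms have a sum of degree $d+3$ in $y$ over $K[h]$. So $D_0f\in M$ forces $b_1=0$ and $db_0/dY=0$, which proves \eqref{M}.

Now let $H=(y')^2-y^4-\kappa ty^2-2\alpha y$. Its top form is $h$, and $H'=-\kappa y^2$. By repeatedly subtracting multiples of powers of $H$, we can write $p=\Phi(H)+r$, where $\Phi\in K[X]$ and either $r=0$ or the top form $r_0$ of $r$ is not in $K[h]$. Let $\Phi^D$ be obtained by differentiating the coefficients of $\Phi$. Then $p'=cp$ becomes
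\[
r'-cr=(c\Phi-\Phi^D)(H)+\kappa y^2\frac{d\Phi}{dX}(H).
\]
The two terms on the right, when nonzero, have weights congruent to $0$ and $2$ modulo $4$. So either both vanish, or their sum has its top form in $M$. If $r\ne0$, then by \eqref{M} the left side has top form $D_0r_0\notin M$, which is impossible. Hence $r=0$ and $d\Phi/dX=0$. This gives $p\in K$, a contradiction.
\end{proof}

\end{document}
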